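\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The critical field for the damped wave-type MHD equations]
{The critical background field and the sharp stability threshold for the 2D damped wave-type MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional damped wave-type MHD equations with vertical velocity damping near a constant magnetic field $(0,\alpha)$. Chen, Fei, Lin, Wu and Zu proved stability in $H^3\times H^4\times H^3$ for sufficiently small $\alpha>0$. We show that this equilibrium is nonlinearly stable if and only if $\gamma\alpha^2<\eta$, where $\gamma$ is the coefficient of $\p_{tt}B$ and $\eta$ is the magnetic diffusivity. The criterion holds in their space and in $H^s\times H^s\times H^{s-1}$ for every $s>2$. The critical field is linearly stable but nonlinearly unstable. As $\delta=1-\gamma\alpha^2/\eta$ decreases to zero, perturbations of size $c\delta^{1/4}$ in the latter space remain uniformly controlled, and the exponent $1/4$ is optimal.
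\end{abstract}

\maketitle

\section{Introduction}

When the displacement current is kept in the derivation of the magnetohydrodynamic (MHD) equations, the magnetic field obeys a damped wave equation. We consider the resulting system on $\R^2$ for an inviscid fluid whose vertical velocity is damped:
\begin{equation}\label{full}
\begin{cases}
\p_tu+\mu(0,u_2)^T+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
\gamma\p_{tt}B+\p_tB-\eta\Delta B+u\cdot\nabla B=B\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot B=0.
\end{cases}
\end{equation}
Here $\gamma,\mu,\eta>0$. We ask for which $\alpha>0$ the equilibrium $u=0$, $B=(0,\alpha)$ is stable.

We identify Fourier multipliers with their symbols, and write
\[
k=|\xi|,\qquad \theta=|\xi_1|/|\xi|,\qquad m=\mu\theta^2 .
\]
Let $\PP$ be the Leray projection. A divergence-free field $v$ satisfies $|\hat v_2|=\theta|\hat v|$ and $\PP(0,v_2)^T=\theta^2v$. With $b=B-(0,\alpha)$, the system therefore reads
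\begin{equation}\label{sys}
\begin{cases}
\p_tu+mu-\alpha\p_2b=\PP(b\cdot\nabla b-u\cdot\nabla u),\\
\gamma\p_{tt}b+\p_tb-\eta\Delta b-\alpha\p_2u=b\cdot\nabla u-u\cdot\nabla b.
\end{cases}
\end{equation}
The unknown is $U=(u,b,\p_tb)$, with initial value $U_0=(u_0,b_0,a_0)$.

For $\gamma=0$, stability was proved by Boardman, Lin and Wu \cite{BLW}; see \cite{JW,LWZ} for related partially dissipative systems. Wu, Yan, Zhu and Zhu \cite{WYZZ} recently obtained explicit stability thresholds for the classical equations with horizontal dissipation, using the transversality of Alfv\'en waves. The viscous wave-type system was studied by Matsui, Nakasato and Ogawa \cite{MNO} and by Ji, Wu and Xu \cite{JWX}. The work closest to ours is that of Chen, Fei, Lin, Wu and Zu \cite{CFLWZ}. They proved global stability for \eqref{sys} in $H^3\times H^4\times H^3$, and obtained decay rates, provided that $\alpha\le\alpha_0(\gamma,\mu,\eta)$ is sufficiently small. Their estimates require, among other things, $3\gamma\alpha^2<\eta$ and $(2+\frac32\gamma\mu)\gamma\alpha^2<\eta$.

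The linearization of \eqref{sys} has the characteristic equation
\begin{equation}\label{char}
(\lambda+m)(\gamma\lambda^2+\lambda+\eta k^2)+\alpha^2\xi_2^2=0 .
\end{equation}
By the Routh--Hurwitz criterion, growing modes are absent exactly when the Alfv\'en speed $\alpha$ does not exceed the wave speed $\sqrt{\eta/\gamma}$. This is a subcharacteristic condition in the sense of Whitham \cite{Wh} and Liu \cite{Liu}. Our main result is that nonlinear stability is equivalent to the \emph{strict} inequality.

We use the spaces of divergence-free triples
\[
X^s=H^s\times H^s\times H^{s-1},\qquad Y^s=H^s\times H^{s+1}\times H^s,
\]
so that $Y^s\subset X^s\subset Y^{s-1}$. The space of \cite{CFLWZ} is $Y^3$. Throughout, $s>2$, $\sigma=s-1$, and $\X$ is either $X^s$ or $Y^s$. The equilibrium is \emph{stable in $\X$} if, for every $\epsilon_1>0$, all sufficiently small $U_0\in\X$ generate a solution $U\in C([0,\infty);X^s)$ with $\sup_t\|U(t)\|_\X\le\epsilon_1$.

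\begin{Thm}\label{T1}
Let $\gamma,\mu,\eta,\alpha>0$ and $s>2$. The equilibrium $u=0$, $B=(0,\alpha)$ of \eqref{full} is stable in $X^s$ if and only if $\gamma\alpha^2<\eta$. The same holds in $Y^s$.
\end{Thm}

This follows from two quantitative theorems. Measure $t$, $x$ and $(u,B)$ in the units $\gamma$, $\sqrt{\gamma\eta}$ and $\sqrt{\eta/\gamma}$. This replaces $\mu$ by $\gamma\mu$ and preserves $\delta=1-\gamma\alpha^2/\eta$. We may thus assume from now on that
\[
\gamma=\eta=1,\qquad \delta=1-\alpha^2 .
\]
Unless stated otherwise, the positive constants $c,C,\rho$, and those implied by $\lesssim$ and $\sim$, depend only on $s$, $\mu$ and a compact subset of $(0,\infty)$ containing $\alpha$. In particular, they are uniform as $\delta\to0$.

For a triple $V=(v,h,a)$, put $\p V=(\nabla v,\nabla h,a)$. For $\delta\ge0$, our energy functional is
\begin{align*}
\mathcal E(T)&=\sup_{0\le t\le T}\|U(t)\|_{X^s}^2+\int_0^T\D\,dt,\\
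\D&=\|u_2\|_{H^\sigma}^2+\|\p_tb-\alpha\p_2u\|_{H^\sigma}^2+\|w^{1/2}\p U\|_{H^\sigma}^2,
\end{align*}
where $k_*=\min\{k,1\}$ and $w=\delta+\min\{1,\theta^2/k_*^2\}\ge\delta+\theta^2$.

\begin{Thm}\label{T2}
Let $0\le\delta<1$ and $\epsilon=\|U_0\|_{X^s}\le c$.
\begin{itemize}
\item[(i)] System \eqref{sys} has a unique solution in $C([0,T];X^s)$ with $T=c\epsilon^{-4}$, and $\mathcal E(T)\le C\epsilon^2$.
\item[(ii)] If $\delta>0$ and $\epsilon\le c\delta^{1/4}$, the solution is global, $\mathcal E(\infty)\le C\epsilon^2$, and $\|\p U(t)\|_{H^{s-1}}\to0$ as $t\to\infty$.
\item[(iii)] If moreover $U_0\in Y^s$ and $\epsilon\le c\delta$, then
\[
\sup_{t\ge0}\|U\|_{Y^s}^2+\int_0^\infty\Big(\|(u_2,\nabla b,\p_tb)\|_{H^s}^2+\|\nabla u\|_{H^{s-1}}^2\Big)dt\le C_\delta\|U_0\|_{Y^s}^2 .
\]
\end{itemize}
\end{Thm}

\begin{Thm}\label{T3}
\begin{itemize}
\item[(i)] Let $0\le\delta<1$. There is $\rho>0$ with the following property. For all $0<\epsilon<\rho$ and $T\ge1$, there are $U_0\in H^\infty$ with $\|U_0\|_\X\le\epsilon$ and a time $t_*\le T$ such that the solution exists on $[0,t_*]$ and
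\begin{equation}\label{growth}
\|U(t_*)\|_\X\ge\min\Big\{\rho,\ c\epsilon\exp\big(c\epsilon T^{1/4}-\tfrac12\delta T\big)\Big\}.
\end{equation}
\item[(ii)] Let $\delta<0$. There are $U_*\in H^\infty$ and $c_\alpha,C_\alpha>0$ such that, for all small $\epsilon>0$, the solution with datum $\epsilon U_*$ is smooth up to a time $t_*\le C_\alpha|\log\epsilon|$ at which $\|(u,b)(t_*)\|_{L^2}\ge c_\alpha$.
\end{itemize}
\end{Thm}

The stability in Theorem \ref{T1} is Theorem \ref{T2}(ii) and (iii). The instability is Theorem \ref{T3}(i) with $T$ large if $\delta=0$, and Theorem \ref{T3}(ii) if $\delta<0$.

\begin{Rem}\upshape
Theorem \ref{T2}(iii) with $s=3$ gives the stability estimate of \cite[Theorem 1.1]{CFLWZ} on the largest possible range of $\alpha$. The scales in (i) and (ii) are also sharp.

For $\epsilon\gg\delta^{1/4}$, the choice $T=(c\epsilon/\delta)^{4/3}$ makes the exponent in \eqref{growth} comparable to $(\epsilon^4/\delta)^{1/3}$. Hence the uniform bound $\|U\|_{X^s}\le C\epsilon$ fails when $\epsilon\to0$ and $\epsilon\delta^{-1/4}\to\infty$. As $\delta\to0$, some perturbations of size $C\delta^{1/4}|\log\delta|^{3/4}$ reach the fixed size $\rho$.

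At $\delta=0$ the linearized flow is bounded on $Y^s$, by Lemma \ref{Lyap}. Nevertheless, the bound in (i) fails on time scales $T\gg\epsilon^{-4}$, and the size $\rho$ can be reached by the time $C\epsilon^{-4}|\log\epsilon|^4$. We do not claim that the powers of the logarithms, or the condition $s>2$, are optimal.
\end{Rem}

We now outline the proofs. The first difficulty is a loss of one derivative. In $X^s$ it occurs only in the velocity equation, and we remove it by a nonlinear change of unknown that leads to a damped transport equation.

The second difficulty is that waves travelling along the background field are damped only at a rate of order $\delta$, whereas a perturbation $b_2>0$ amplifies them at a rate of order $b_2$. A perturbation of $L^2$ size $\epsilon$ can have height $\epsilon T^{-3/4}$ on a rectangle of sides $T^{1/2}\times T$ and survive for a time $T$. A wave crossing this rectangle gains the factor $\exp(c\epsilon T^{1/4})$, which explains \eqref{growth}. To show that nothing worse happens, we pair a local smoothing estimate for the waves with a maximal estimate for the diffusive part of $b_2$. This pairing is modelled on the method of Kenig, Ponce and Vega \cite{KPV}.

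Section \ref{S2} contains the change of unknown and the local theory. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S3} and \ref{S4}. We write $\jb k=(1+k^2)^{1/2}$, $J=(1-\Delta)^{1/2}$, $\Lambda=(-\Delta)^{1/2}$, $\|f\|_\A=\|\hat f\|_{L^1}$, and
\[
W=\|(u,b,\p U)\|_\A,\qquad Z=\|\p U\|_{H^\sigma}.
\]
Since $\sigma>1$, we have $W+Z\lesssim\|U\|_{X^s}$.

\section{A key nonlinear estimate}\label{S2}

In this section $\alpha>0$ is arbitrary. Given a solution $U$, let
\[
D_t=\p_t+u\cdot\nabla,\qquad D_t^-=\p_t-u\cdot\nabla,\qquad \p_B=B\cdot\nabla .
\]
For $V=(v,h,\p_th)$, define
\[
G[V]=\Delta v-(u\cdot\nabla)^2v-\p_BD_t^-h,\qquad G_0[V]=\Delta v-\alpha\p_2\p_th .
\]

\begin{Prop}\label{key}
There is $\rho_0>0$ such that, if $U$ solves \eqref{sys} with $\|U\|_{L^\infty(0,T;X^s)}\le\rho_0$, then $G=G[U]$ belongs to $C([0,T];H^{s-2})$ and
\begin{gather}
\|G-G_0[U]\|_{H^{s-2}}\lesssim WZ,\label{G1}\\
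\frac d{dt}\|G\|_{H^{s-2}}^2+c\|G\|_{H^{s-2}}^2\le C\|(\theta^2+|\delta|)\p_tb\|_{H^\sigma}^2+CW^2Z^2.\label{G2}
\end{gather}
In particular, $\|U\|_{X^s}\sim\|U\|_{Y^\sigma}+\|G\|_{H^{s-2}}$.
\end{Prop}

We first collect some product and commutator inequalities.

\begin{Lem}
For functions $f,g$ and a divergence-free field $u$,
\begin{align}
\|fg\|_{H^\sigma}&\lesssim\|f\|_\A\|g\|_{H^\sigma}+\|\Lambda^\sigma f\|_{L^2}\|g\|_\A,\label{pa}\\
\|f\|_\A^2&\lesssim\|f\|_{H^\sigma}\|\p_1f\|_{H^{\sigma-1}},\label{pb}\\
\|fg\|_{H^\sigma}&\lesssim\|f\|_{H^\sigma}^{1/2}\|\p_1f\|_{H^\sigma}^{1/2}\|g\|_{H^\sigma},\label{pc}\\
\|[J^\sigma,f]g\|_{L^2}&\lesssim\|\nabla f\|_{H^\sigma}\|g\|_{H^{\sigma-1}}^{1/2}\|\p_1g\|_{H^{\sigma-1}}^{1/2},\label{pd}\\
\|[J^{\sigma-1},u\cdot\nabla]g\|_{L^2}&\lesssim\|\nabla u\|_\A\|g\|_{H^{\sigma-1}}+\|\nabla u\|_{H^\sigma}\|J^{-1}g\|_\A,\label{pe}\\
\|[J^{-1},u\cdot\nabla]g\|_{L^2}&\lesssim\|\nabla u\|_\A\|g\|_{H^{-1}}.\label{pf}
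\end{align}
\end{Lem}

\begin{proof}
Write $\xi=\nu+\zeta$, where $\zeta$ is the frequency of $g$. Young's inequality and $\jb\xi^\sigma\lesssim\jb\zeta^\sigma+|\nu|^\sigma$ give \eqref{pa}. Next, we have
\begin{gather*}
\|\hat f\|_{L^1_{\xi_1}L^2_{\xi_2}}^2\lesssim\|f\|_{L^2}\|\p_1f\|_{L^2},\qquad
\|\hat g\|_{L^2_{\xi_1}L^1_{\xi_2}}\lesssim\|g\|_{H^1},\\
\big\||\hat f|*|\hat g|\big\|_{L^2}\le\|\hat f\|_{L^1_{\xi_1}L^2_{\xi_2}}\|\hat g\|_{L^2_{\xi_1}L^1_{\xi_2}}.
\end{gather*}
By the first of these, the part $f_N$ of $f$ with $\jb\xi\sim N$ satisfies $\|f_N\|_\A^2\lesssim N^{2-2\sigma}\|f\|_{H^\sigma}\|\p_1f\|_{H^{\sigma-1}}$. Dyadic summation gives \eqref{pb}. For \eqref{pc}, use the three displayed inequalities when the derivatives fall on $f$, and \eqref{pb} when they fall on $g$. For \eqref{pd}, use them with the roles of the two factors exchanged, together with $|\jb\xi^\sigma-\jb\zeta^\sigma|\lesssim|\nu|\jb\nu^{\sigma-1}\jb\zeta^{\sigma-1}$.

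Separating the cases $|\nu|\le\jb\zeta/2$ and $|\nu|>\jb\zeta/2$ gives
\[
|\jb\xi^{\sigma-1}-\jb\zeta^{\sigma-1}|\,|\zeta|\lesssim|\nu|\jb\zeta^{\sigma-1}+|\nu|^{\sigma+1}\jb\zeta^{-1},
\]
and hence \eqref{pe}. Finally, \eqref{pf} follows from $\hat u(\nu)\cdot\zeta=\hat u(\nu)\cdot\xi$ and $|\jb\xi^{-1}-\jb\zeta^{-1}||\xi|\le|\nu|\jb\zeta^{-1}$.
\end{proof}

By a \emph{coefficient} we mean a polynomial without constant term in $u$, $b$ and their first derivatives in $(t,x)$. If $\|U\|_{X^s}\le1$, the velocity equation and \eqref{pa} show that each coefficient $\chi$ satisfies $\|\chi\|_\A\lesssim W$ and $\|\Lambda^\sigma\chi\|_{L^2}\lesssim Z$. A \emph{remainder} $R$ is a finite sum of terms $\mathcal R(\chi\,\mathcal R'\p V)$, where $\chi$ is a coefficient and $\mathcal R,\mathcal R'$ are bounded Fourier multipliers. Thus
\begin{equation}\label{rem}
\|R\|_{L^2}\lesssim W\|\p V\|_{L^2};\qquad
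\|R\|_{H^\sigma}\lesssim WZ\ \text{ and }\ \|R\|_\A\lesssim W^2\quad\text{if }V=U.
\end{equation}

\begin{Lem}\label{ident}
Let $U$ be as in Proposition \ref{key}, and let $V=(v,h,\p_th)\in L^\infty X^s$ solve
\begin{equation}\label{linV}
\p_tv+mv+\PP(u\cdot\nabla v-\p_Bh)=f,\qquad(\p_{tt}-\Delta)h+D_th-\p_Bv=g,
\end{equation}
with $(f,g)\in L^\infty(H^1\times L^2)$. Put $K=m+\alpha^2(1-\theta^2)$ and $A_{jl}=\delta_{jl}-u_ju_l$. Then there are remainders $R,R'$ such that $G[V]=G_0[V]+\nabla\cdot R'$ and
\begin{equation}\label{Geq}
(D_t+K)G[V]=\alpha(1-K)\p_2\p_th+\nabla\cdot R+\p_j(A_{jl}\p_lf-B_jg).
\end{equation}
Repeated indices are summed.
\end{Lem}

\begin{proof}
We have $G[V]=\p_j\Phi_j$ with $\Phi_j=A_{jl}\p_lv-B_jD_t^-h$. This gives the first claim. Since $\nabla\cdot u=0$, it also gives
\[
D_tG[V]=\p_j(D_t\Phi_j-\Phi_l\p_lu_j).
\]
The term $\Phi_l\p_lu_j$ is a remainder. Write $\equiv$ for equality modulo remainders.

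The first equation of \eqref{linV} says that
\[
D_tv=\p_Bh+q,\qquad q=-mv+(I-\PP)(u\cdot\nabla v-b\cdot\nabla h)+f.
\]
Since $\nabla\cdot(u\cdot\nabla v)=\p_iu_j\p_jv_i$, and likewise for $b\cdot\nabla h$, we have $\p_lq\equiv-\p_lmv+\p_lf$. The second equation gives
\[
D_tD_t^-h=\p_{tt}h-(u\cdot\nabla)^2h-\p_tu\cdot\nabla h\equiv\p_i(A_{il}\p_lh)-\p_th+\alpha\p_2v+g.
\]
Consequently,
\begin{align*}
D_t\Phi_j&\equiv A_{jl}\p_lD_tv-B_jD_tD_t^-h\\
&\equiv\p_i\big[(A_{jl}B_i-A_{il}B_j)\p_lh\big]-\p_jmv+\alpha\delta_{j2}(\p_th-\alpha\p_2v)+A_{jl}\p_lf-B_jg .
\end{align*}
The square bracket is antisymmetric in $(i,j)$, so it disappears when $\p_j$ is applied. Finally,
\[
-\Delta mv+\alpha\p_2(\p_th-\alpha\p_2v)=-KG_0[V]+\alpha(1-K)\p_2\p_th ,
\]
and we replace $G_0[V]$ by $G[V]-\nabla\cdot R'$. These computations are valid in distributions because $u$ and $b$ are Lipschitz in $(t,x)$.
\end{proof}

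\begin{proof}[Proof of Proposition \ref{key}]
Apply Lemma \ref{ident} with $V=U$ and $f=g=0$. By \eqref{rem} we get \eqref{G1}, as well as $\|G\|_{H^{s-2}}\lesssim Z$ and $\|J^{-1}G\|_\A\lesssim W$. By \eqref{pe},
\[
(D_t+K)J^{s-2}G=\alpha(1-K)J^{s-2}\p_2\p_tb+O_{L^2}(WZ).
\]
This is a transport equation with a Lipschitz divergence-free velocity. Hence $J^{s-2}G\in C([0,T];L^2)$ and the $L^2$ energy identity holds. Since $K\ge\min\{\mu,\alpha^2\}$ and $1-K=\delta+(\alpha^2-\mu)\theta^2$, we obtain \eqref{G2}. The norm equivalence follows from \eqref{G1} when $\rho_0$ is small.
\end{proof}

\begin{Prop}\label{local}
\begin{itemize}
\item[(i)] Let $U$ be as in Proposition \ref{key}. Let $\widetilde U$, with $\|\widetilde U\|_{L^\infty(0,T;X^s)}\le L$, solve \eqref{sys} with additional forces $\tilde f,\tilde g$ in the two equations. Then
\[
\|U-\widetilde U\|_{L^\infty X^1}\le C_{L,T}\big(\|U(0)-\widetilde U(0)\|_{X^1}+\|(\tilde f,\tilde g)\|_{L^\infty(H^1\times L^2)}\big).
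\]
\item[(ii)] There are $\rho\in(0,\rho_0)$ and $T_0>0$ such that every datum with $\|U_0\|_{X^s}\le\rho$ generates a unique solution in $C([0,T_0];X^s)$. In particular, a solution continues as long as its $X^s$ norm is at most $\rho$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) The difference $V=U-\widetilde U$ solves \eqref{linV} with
\[
f=\PP(h\cdot\nabla\tilde b-v\cdot\nabla\tilde u)-\tilde f,\qquad g=h\cdot\nabla\tilde u-v\cdot\nabla\tilde b-\tilde g .
\]
Functions in $H^\sigma$ are multipliers of $H^1$, so $\|(f+\tilde f,g+\tilde g)\|_{H^1\times L^2}\lesssim L\|V\|_{X^1}$. By \eqref{rem},
\[
\|V\|_{Y^0}^2+\|G[V]\|_{H^{-1}}^2\sim\|V\|_{X^1}^2 .
\]
The time derivative of the left side is at most $C\|V\|_{X^1}^2+C\|(f,g)\|_{H^1\times L^2}^2$. For the first term this is the usual energy estimate, with all first-order terms treated as forces. For the second it follows from \eqref{Geq}, \eqref{rem} and \eqref{pf}. Gronwall's inequality proves (i).

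(ii) Write \eqref{sys} as a first-order system in time for $(u,b,a)$, and replace $\p_t$ by $\p_t-\nu\Delta$, $0<\nu\le1$, in all three equations. The other terms define a locally Lipschitz map $X^s\to X^{s-1}$. So the new system has a solution, smooth for $t>0$, that continues while its $X^s$ norm is bounded.

Define $G$ with $a$ in place of $\p_tb$, and repeat the proof of Lemma \ref{ident} with $\p_t-\nu\Delta$ in place of $\p_t$. The only new terms come from the failure of the Leibniz rule on $\Phi_j$. They have the form $\nu\nabla P(u,b)\cdot\nabla\p U$, with $P$ a polynomial, or $\nu\nabla(u,b)\nabla(u,b)\p U$. Their $H^\sigma$ norm is $O(\nu\|U\|_{X^s}\|U\|_{X^{s+1}})$.

While $\|U\|_{X^s}\le\rho_0$, the norm equivalence of Proposition \ref{key} holds at both levels $s$ and $s+1$, because it only requires $W$ to be small. Thus $E=\|U\|_{Y^\sigma}^2+\|G\|_{H^{s-2}}^2$ satisfies
\[
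E'+c\nu\|U\|_{X^{s+1}}^2\le CE+C\nu E\|U\|_{X^{s+1}},
\]
and so $E'\le CE$. For suitable $\rho$ and $T_0$, it follows that $\|U\|_{X^s}\le\rho_0$ on $[0,T_0]$, uniformly in $\nu$. Local compactness yields a solution of \eqref{sys} with the same bound.

For this solution, $u\in CH^{s-1}$ and $G\in CH^{s-2}$. Also $(b,\p_tb)\in C(H^s\times H^{s-1})$, since $b$ solves a wave equation with a force in $L^\infty H^{s-1}$. The map $U\mapsto G-G_0$ is polynomial from $X^s$ to $H^{s-2}$ and has no linear part, so its Lipschitz constant on our ball is $O(\rho_0)$. Hence $u\in CH^s$. Uniqueness follows from (i).
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

In this section $0\le\delta<1$. We denote the linearized flow by $S(t)$, and the nonlinearity by
\[
F=\big(\PP(b\cdot\nabla b-u\cdot\nabla u),\ 0,\ b\cdot\nabla u-u\cdot\nabla b\big).
\]
Its entries are divergence free, and $\|F\|_{Y^\sigma}=\|F\|_{H^\sigma}\lesssim WZ$.

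\subsection{The energy inequality}
Put $y=\alpha\xi_2$. On the Fourier side, each Cartesian component of the forced linear system is
\begin{equation}\label{ode}
v'=-mv+iyh+f,\qquad h'=a,\qquad a'=-a-k^2h+iyv+g .
\end{equation}
For $V=(v,h,a)$, let $|V|_\xi^2=|v|^2+\jb k^2|h|^2+|a|^2$, and set
\[
r=a-iyv,\qquad\kappa=1-\delta/2,\qquad\varrho=\min\{\theta^2,k^2/\theta^2\}.
\]
We construct a Lyapunov function with compensating terms in the spirit of \cite{SK}. The point is that its bounds are uniform down to $\delta=0$.

\begin{Lem}\label{Lyap}
There is a Hermitian form $e=e_\xi(V)\sim|V|_\xi^2$ such that solutions of \eqref{ode} satisfy
\begin{equation}\label{eineq}
e'+cd\le2\kappa\re(f\bar v+g\bar h)+C(|f|+|g|)\big(|a|+k|h|+(k+\theta)|v|\big),
\end{equation}
where $d=w(|a|^2+k^2|h|^2)+\theta^2|v|^2+\jb k^{-2}|r|^2$. If $f=g=0$, then
\begin{equation}\label{decay}
|V(t)|_\xi\lesssim e^{-c\varrho t}|V(0)|_\xi .
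\end{equation}
\end{Lem}

\begin{proof}
We take $f=g=0$ until the last step.

\textbf{Step I. The basic form.} Let
\[
e_0=\kappa|a+h|^2+(1-\kappa)|a|^2+\kappa\Big|v+\frac{iyh}\kappa\Big|^2+\Big(k^2-\frac{y^2}\kappa\Big)|h|^2+m|v|^2 .
\]
All terms are nonnegative, since $\alpha^2\le\kappa\le1$. On differentiating, the mixed terms cancel:
\[
-\tfrac12e_0'=d_0:=\tfrac\delta2|a|^2+\big(\kappa\xi_1^2+\tfrac\delta2\xi_2^2\big)|h|^2+m(\kappa+m)|v|^2 .
\]
Moreover $r'+r=-(\xi_1^2+\delta\xi_2^2)h+iymv$, so $\jb k^{-2}|r'+r|^2\lesssim d_0$. For small $c_1>0$, the form $e_1=e_0+c_1\jb k^{-2}|r|^2$ therefore satisfies $e_1'\le-cd_1$, where
\[
d_1=\delta|a|^2+(\delta+\theta^2)k^2|h|^2+\theta^2|v|^2+\jb k^{-2}|r|^2 .
\]
To see that $e_1$ is coercive, note that
\[
(1+y^2/\kappa)h=(a+h)-iy(v+iyh/\kappa)-r,\qquad(k^2-y^2/\kappa)|h|\le k\sqrt{e_0}.
\]
Adding the resulting bounds gives $\jb k|h|\lesssim\sqrt{e_1}$. Hence $e_1\sim|V|_\xi^2$.

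\textbf{Step II. The frequencies $k>1$.} Here $\theta^2\re(a\bar h)'\ge\frac12\theta^2|a|^2-Cd_1$. For small $c_2>0$, the form $e=e_1-c_2\theta^2\re(a\bar h)$ is coercive and satisfies $e'\le-cd$. Since $d\gtrsim\theta^2|V|_\xi^2$, we also get \eqref{decay}.

\textbf{Step III. The frequencies $k\le1$.} Let $0\le\nu\le\varrho/k^2$. Then $\nu k\le1$ and $\nu(k^2+m^2)\lesssim\theta^2$. Also $\theta^2|a|^2\lesssim d_1$, because $a=r+iyv$. Since $(a+h)'=-k^2h+iyv$,
\[
\re\big(iy(a+h)\bar v\big)'\ge\tfrac12y^2|h|^2-C(k^2+m^2)|v|^2-Ck^2|a|^2 .
\]
Thus $e=e_1-c_2\nu\re(iy(a+h)\bar v)$ is coercive and satisfies
\[
e'\le-c(d_1+\nu k^2|h|^2).
\]
Here we replaced $y^2$ by $k^2$. This is allowed because $k^2\lesssim y^2$ if $\theta^2\le\frac12$, while $\nu k^2|h|^2\lesssim d_1$ otherwise. The choice $\nu=\varrho/k^2$ proves \eqref{decay}. For the form in the statement we choose $\nu=\min\{1,\theta^2/k^2\}$. Then $\nu|a|^2\lesssim|r|^2+\theta^2|v|^2$, so $e'\le-cd$.

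\textbf{Step IV. The forces.} They contribute
\[
2\re\big[g(\bar a+\kappa\bar h)+\bar f(iyh+(\kappa+m)v)\big]
\]
to $e_0'$. As $\nu\le1$, they contribute $O\big((|f|+|g|)(|a|+k|h|+k|v|)\big)$ to $(e-e_0)'$. This proves \eqref{eineq}.
\end{proof}

\begin{Prop}
If $U$ is a solution with $\|U\|_{X^s}\le\rho$ on $[0,T]$, then
\begin{equation}\label{energy}
\mathcal E(T)\le C_1\|U_0\|_{X^s}^2+C\int_0^T\big(\|F\|_{H^\sigma}Z+W^2Z^2\big)dt .
\end{equation}
\end{Prop}

\begin{proof}
Apply \eqref{eineq} to $\widehat U$, sum over components, and integrate against $\jb k^{2\sigma}d\xi$. The usual $L^2$ cancellation for the MHD nonlinearity gives $\int\re(f\cdot\bar v+g\cdot\bar h)\,d\xi=0$. In this term we may therefore replace the weight by $\jb k^{2\sigma}-1\lesssim k\jb k^{2\sigma}$. We obtain
\begin{equation}\label{low}
\frac d{dt}\int\jb k^{2\sigma}e\,d\xi+c\int\jb k^{2\sigma}d\,d\xi\le C\|F\|_{H^\sigma}Z+CWZ\D^{1/2}.
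\end{equation}

For $k\le1$, the identity $iyv=a-r$ gives $wk^2|v|^2\lesssim d$. For $k>1$, we have
\[
v=-k^{-2}(\widehat G_0+iya),\qquad r=(\delta+\alpha^2\theta^2)a+iyk^{-2}\widehat G_0 .
\]
Together with \eqref{G1}, these facts show that
\[
\D\lesssim\int\jb k^{2\sigma}d\,d\xi+\|G\|_{H^{s-2}}^2+W^2Z^2 .
\]
Add a small multiple of \eqref{G2} to \eqref{low}. The first term on the right of \eqref{G2} is absorbed by $d$. Young's inequality and integration in time give \eqref{energy}.
\end{proof}

\subsection{Space-time estimates for the linearized flow}
For a small constant $c_0>0$, fixed in the next proof, define
\[
\Omega=\{\theta^2\le c_0k_*\},\qquad\Sigma=\{k\le1\}\setminus\Omega,\qquad
\mathcal S=L^\infty_{x_2}L^2_{t,x_1}+L^2_{t,x}.
\]
Note that $w\ge c_0$ outside $\Omega$.

\begin{Lem}\label{free}
Let $(v,h,a)=S(t)V_0$ with $V_0=(v_0,h_0,a_0)\in Y^\sigma$. For all $T>0$ and $z\in\mathcal S$,
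\begin{align}
\|v_2\|_{L^1(0,T;L^\infty)}+\|1_{\Sigma^c}h_2\|_{L^1(0,T;L^\infty)}&\lesssim T^{1/4}\|V_0\|_{Y^\sigma},\label{f1}\\
\|(1_\Sigma h_2)\,z\|_{L^1(0,T;L^2)}&\lesssim T^{1/4}\|V_0\|_{Y^\sigma}\|z\|_{\mathcal S}.\label{f2}
\end{align}
If $\delta\le c_0$, then on the time interval $(0,\infty)$,
\begin{equation}\label{f3}
\|1_\Omega J^\sigma(\p_2h,a)\|_{\mathcal S}\lesssim\|\nabla v_0\|_{H^{\sigma-1}}+\|(\nabla h_0,a_0)\|_{H^\sigma}.
\end{equation}
\end{Lem}

\begin{proof}
Write $M(\xi)=|\widehat V_0|_\xi$.

\textbf{Step I. Proof of \eqref{f1}.} Outside $\Sigma$ we have $\varrho=\theta^2$. By \eqref{decay},
\[
|\hat v_2|+|\hat h_2|\lesssim\theta e^{-c\theta^2t}M\qquad\text{on }\Sigma^c.
\]
On $\Sigma$ we have $k\lesssim\theta^2$ and $k^2\lesssim\varrho\sim k^2/\theta^2$. Insert \eqref{decay} into Duhamel's formula for the first equation of \eqref{ode}, and then use the third equation. After decreasing $c$, we get on $\Sigma$
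\begin{align}
|\hat v|&\lesssim\big(e^{-c\theta^2t}+k\theta^{-2}e^{-c\varrho t}\big)M,\notag\\
|\hat a|&\lesssim\big(e^{-t}+\theta^2e^{-c\theta^2t}+\varrho e^{-c\varrho t}\big)M\lesssim t^{-1}e^{-ck^2t}M.\label{ahat}
\end{align}
In particular, $|\hat v_2|\lesssim(\theta e^{-c\theta^2t}+t^{-1/2}e^{-ck^2t})M$ there. Since $\sigma>1$, polar coordinates give
\[
\|\jb k^{-\sigma}\theta e^{-c\theta^2t}\|_{L^2}+t^{-1/2}\|e^{-ck^2t}\|_{L^2(k\le1)}\lesssim t^{-3/4}.
\]
The Cauchy--Schwarz inequality and integration in $t$ prove \eqref{f1}.

\textbf{Step II. Proof of \eqref{f2}.} Let $\beta=1_\Sigma h_2$ and normalize $\|V_0\|_{Y^\sigma}=1$. By \eqref{decay} and \eqref{ahat}, $|\hat\beta|+t|\p_t\hat\beta|\lesssim1_{\{k\le1\}}e^{-c\xi_1^2t}M$. The $L^2_{x_2}L^\infty_{x_1}$ norm of a function is controlled by the $L^1_{\xi_1}L^2_{\xi_2}$ norm of its Fourier transform. Hence
\[
\|\beta\|_{L^\infty}+\|\beta\|_{L^2_{x_2}L^\infty_{x_1}}+t\|\p_t\beta\|_{L^2_{x_2}L^\infty_{x_1}}\lesssim t^{-1/4}.
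\]
The first bound proves \eqref{f2} for $z\in L^2_{t,x}$. The other two, with the fundamental theorem of calculus, give
\[
\Big\|\sup_{\tau\le t\le2\tau,\ x_1\in\R}|\beta|\Big\|_{L^2_{x_2}}\lesssim\tau^{-1/4}.
\]
Therefore $\|\beta z\|_{L^1(\tau,2\tau;L^2)}\lesssim\tau^{1/4}\|z\|_{L^\infty_{x_2}L^2_{t,x_1}}$. Summing over $\tau=2^{-j}T$, $j\ge1$, completes the proof of \eqref{f2}.

\textbf{Step III. The modes in $\Omega$.} Let $\delta\le c_0$ and $\xi\in\Omega$. With $\lambda=k\ell$, equation \eqref{char} becomes
\[
\ell^2+1=\Psi(\ell,\xi):=\frac{\delta+\alpha^2\theta^2-m\ell/k}{1+m+k\ell}.
\]
On the discs $|\ell\mp i|\le\frac12$, the denominator has modulus comparable to $\jb k$. Since $m\lesssim c_0k_*$ and $k|\p_{\xi_2}\theta^2|\le2\theta^2$, we have $|\Psi|+k|\p_{\xi_2}\Psi|\lesssim c_0$ on these discs. For small $c_0$, Rouch\'e's theorem and implicit differentiation give two simple roots with
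\begin{equation}\label{roots}
\lambda_\pm=k\big(\pm i+O(c_0)\big),\qquad\p_{\xi_2}\lambda_\pm=\pm i\xi_2/k+O(c_0).
\end{equation}
By \eqref{decay}, $\re\lambda_\pm\le0$. The product of the three roots is $-(mk^2+y^2)$, so the third is $\lambda_0=-1+O(c_0)$. Their sum is $-(1+m)$.

Write $\hat h=\sum_jH_je^{\lambda_jt}$, where $j\in\{+,-,0\}$. Applying $(\p_t-\lambda_0)(\p_t-\lambda_\mp)$ at $t=0$ gives
\[
H_\pm=\frac{-k^2\hat h_0+iy\hat v_0+(m+\lambda_\pm)\hat a_0+\lambda_0\lambda_\mp\hat h_0}{(\lambda_\pm-\lambda_0)(\lambda_\pm-\lambda_\mp)}.
\]
The numerator is $O(kM)$ and the denominator has size $k\jb k$, so $H_\pm=O(M/\jb k)$. We also have $\sum_jH_j=\hat h_0$ and $\sum_j\lambda_jH_j=\hat a_0$. Thus, for all three modes,
\begin{equation}\label{amp}
(|\xi_2|+|\lambda_j|)|H_j|\lesssim k\jb k^{-1}|\hat v_0|+k|\hat h_0|+|\hat a_0| .
\end{equation}
This bounds the contribution of $\lambda_0$ to \eqref{f3} in $L^2_{t,x}$.

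\textbf{Step IV. Local smoothing.} For fixed $\xi_1$, the section of $\Omega$ consists of two half-lines. By \eqref{roots}, $|\p_{\xi_2}\im\lambda_\pm|\ge\frac12$ on each of them. For $\phi\in L^2(0,\infty)$, the function $\mathcal L\phi(\lambda)=\int_0^\infty e^{\lambda t}\phi\,dt$ is the Poisson integral of its values on $i\R$. So, for $\re\lambda\le0$, it is dominated by their Hardy--Littlewood maximal function at $\im\lambda$. The maximal theorem and a change of variable give
\[
\int1_\Omega|\mathcal L\phi(\lambda_\pm(\xi))|^2d\xi_2\lesssim\|\phi\|_{L^2}^2 .
\]
By duality,
\[
\Big\|\int1_\Omega\, e^{ix_2\xi_2+t\lambda_\pm(\xi)}\psi(\xi_2)\,d\xi_2\Big\|_{L^2_t(0,\infty)}\lesssim\|\psi\|_{L^2},
\]
uniformly in $\xi_1$ and $x_2$. Plancherel's theorem in $x_1$ and \eqref{amp} now bound the contributions of $\lambda_\pm$ in $L^\infty_{x_2}L^2_{t,x_1}$. This proves \eqref{f3}.
\end{proof}

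\subsection{A priori estimate on the nonlinear terms}

\begin{Prop}\label{bil}
Let $U$ be a solution with $\mathcal E(T_*)\le\varepsilon^2$, and let $I=[t_0,t_1]\subset[0,T_*]$ have length at most $T$. If $\varepsilon$ and $\varepsilon T^{1/4}$ are sufficiently small, then
\begin{align}
\sup_IZ^2&\lesssim Z(t_0)^2+\int_I\D\,dt,\label{b1}\\
\int_I\big(\|F\|_{H^\sigma}Z+W^2Z^2\big)dt&\lesssim\varepsilon T^{1/4}\Big(Z(t_0)^2+\int_I\D\,dt\Big).\label{b2}
\end{align}
\end{Prop}

\begin{proof}
Put $N=\|F\|_{L^1(I;H^\sigma)}$ and $\mathcal Z^2=\sup_IZ^2+\int_I\D\,dt$, so that $\mathcal Z\lesssim\varepsilon$. We have
\[
\|\p_1(u,b)\|_{H^\sigma}+\|\p_1\p U\|_{H^{\sigma-1}}\lesssim\D^{1/2}.
\]
Hence \eqref{pb} gives $W^2\lesssim\varepsilon\D^{1/2}$, and so
\begin{equation}\label{WZ}
\|WZ\|_{L^2(I)}\lesssim\varepsilon T^{1/4}\mathcal Z .
\end{equation}

\textbf{Step I. Estimate of $N$.} Let $r=\p_tb-\alpha\p_2u$, and use it to eliminate $\p_2u$. Up to constants and the projection $\PP$, the terms of $F$ are
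\[
\varphi_1\p_1\varphi',\qquad\varphi_2r,\qquad\varphi_2z,\qquad\text{where }\varphi,\varphi'\in\{u,b\},\quad z\in\{\p_2b,\p_tb\}.
\]
By \eqref{pc}, \eqref{pd} and $\|\nabla\varphi_2\|_{H^\sigma}=\|\p_1\varphi\|_{H^\sigma}$,
\[
\|\varphi_1\p_1\varphi'\|_{H^\sigma}+\|\varphi_2r\|_{H^\sigma}+\|[J^\sigma,\varphi_2]z\|_{L^2}\lesssim\varepsilon^{1/2}\D^{3/4}.
\]
The integral of the right side over $I$ is at most $\varepsilon^{1/2}T^{1/4}\mathcal Z^{3/2}\lesssim\varepsilon T^{1/4}\mathcal Z$.

It remains to estimate $\varphi_2J^\sigma z$ in $L^1(I;L^2)$. We use Duhamel's formula
\begin{equation}\label{duh}
U(t)=S(t-t_0)U(t_0)+\int_I1_{\{t>\tau\}}S(t-\tau)F(\tau)\,d\tau .
\end{equation}
We claim that $\|J^\sigma z\|_{\mathcal S}\lesssim\mathcal Z+N$ on $I$. The part of $J^\sigma z$ with frequencies outside $\Omega$ is bounded in $L^2_{t,x}$ by the dissipation. If $\delta>c_0$, the same holds for the part in $\Omega$. If $\delta\le c_0$, that part is bounded by \eqref{f3}, \eqref{duh} and Minkowski's inequality. This proves the claim.

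Now keep $z$ fixed and expand $\varphi_2$ by \eqref{duh}. To each free solution apply \eqref{f1} together with $\|J^\sigma z\|_{L^\infty L^2}\le\mathcal Z$, and \eqref{f2} together with the claim. Collecting all terms, we find
\[
N\lesssim T^{1/4}(\varepsilon+N)(\mathcal Z+N).
\]
This also holds on each interval $[t_0,t]\subset I$, and $N$ depends continuously on the right endpoint. Since $\varepsilon T^{1/4}$ is small and $\mathcal Z\lesssim\varepsilon$, we first get $N\le\varepsilon$, and then
\begin{equation}\label{N}
N\lesssim\varepsilon T^{1/4}\mathcal Z .
\end{equation}

\textbf{Step II. Estimate of $\mathcal Z$.} By \eqref{decay} and \eqref{duh},
\[
\sup_I\|\nabla U\|_{Y^{\sigma-1}}\lesssim Z(t_0)+N.
\]
The last equation of \eqref{ode} then gives the same bound for $\sup_I\|\p_tb\|_{L^2}$. By \eqref{G2},
\[
\sup_I\|G\|_{H^{s-2}}^2\lesssim Z(t_0)^2+\int_I\D\,dt+\|WZ\|_{L^2(I)}^2 .
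\]
Finally, \eqref{G1} and the smallness of $W$ give $Z\lesssim\|\nabla U\|_{Y^{\sigma-1}}+\|\p_tb\|_{L^2}+\|G\|_{H^{s-2}}$. Inserting \eqref{WZ} and \eqref{N} and absorbing the small terms, we obtain $\mathcal Z^2\lesssim Z(t_0)^2+\int_I\D\,dt$. This gives \eqref{b1}, and \eqref{b2} follows from \eqref{WZ} and \eqref{N}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T2}}

\textbf{Parts (i) and (ii).} We may assume $\epsilon>0$. Let $C_1\ge1$ be the constant in \eqref{energy}, put $\varepsilon^2=4C_1\epsilon^2$, and suppose that $\mathcal E(T_*)\le\varepsilon^2$.

In case (i), we have $T_*\le c\epsilon^{-4}$ and apply \eqref{b2} on $[0,T_*]$. The integral in \eqref{energy} is then at most $C\varepsilon^3T_*^{1/4}$.

In case (ii), we use $\delta Z^2\le\D$. For each integer $1\le n\le\delta T_*$, choose $t_n\in[(n-1)/\delta,n/\delta]$ such that
\[
Z(t_n)^2\le\int_{(n-1)/\delta}^{n/\delta}\D\,dt .
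\]
With $t_0=0$, these points divide $[0,T_*]$ into intervals of length at most $2/\delta$, and $\sum_nZ(t_n)^2\lesssim\varepsilon^2$. Summing \eqref{b2} over these intervals bounds the integral in \eqref{energy} by $C\varepsilon^3\delta^{-1/4}$.

In both cases, $\mathcal E(T_*)\le\varepsilon^2/2$ if the constant $c$ in the theorem is small. Continuity and Proposition \ref{local} give the stated existence, uniqueness and bounds. In case (ii), \eqref{b1} on $[t_n,t_{n+1}]$ and the integrability of $\D$ show that $Z(t)\to0$.

\medskip
\textbf{Part (iii).} We use the cancellation found in \cite[Proposition 2.1]{CFLWZ}, written here with the multiplier $D_th$, and combine it with the parameter $\kappa$. Let $\chi\in C_c^\infty$ equal $1$ near the origin. Put $\phi_n=|\xi|^s\chi(\xi/n)$, $v=\phi_nu$ and $h=\phi_nb$.

Since $|\nabla\phi_n|\lesssim|\xi|^{s-1}$, Young's inequality gives $\|[\phi_n,\varphi\cdot\nabla]\varphi'\|_{L^2}\lesssim WZ$ for $\varphi,\varphi'\in\{u,b\}$. As in Lemma \ref{ident}, $\|\nabla(D_tu-\p_Bb)\|_{H^\sigma}\lesssim Z$. Hence
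\[
D_tv-\p_Bh=f_n,\qquad(\p_{tt}-\Delta)h+D_th-\p_Bv=g_n,\qquad\|(v,h,f_n,g_n)\|_{L^2}\lesssim Z,
\]
uniformly in $n$. Let $P=\|(\nabla h,\p_th)\|_{L^2}$. The commutator $[D_t,\p_B]=(D_tb-\p_Bu)\cdot\nabla$ has bounded coefficients, so
\[
-\int\p_Bv\cdot D_th\,dx=\frac d{dt}\int v\cdot\p_Bh\,dx-\|\p_Bh\|_{L^2}^2+O(ZP).
\]
Test the equation for $h$ with $D_th+\kappa h$. This gives
\[
H'+\int\Big(|D_th|^2-\kappa|\p_th|^2+\kappa|\nabla h|^2-|\p_Bh|^2\Big)dx\le C(WP^2+ZP+Z^2),
\]
where
\[
H=\tfrac12P^2+\int\big(\p_th\cdot(u\cdot\nabla h)+v\cdot\p_Bh+\kappa h\cdot\p_th\big)dx .
\]
Since $1-\kappa=\kappa-\alpha^2=\delta/2$, the integral on the left is at least $(\delta/2-CW)P^2$. For $\epsilon\le c\delta$, we obtain
\[
H'+\tfrac\delta4P^2\le C\delta^{-1}Z^2,\qquad\tfrac14P^2-CZ^2\le H\le P^2+CZ^2 .
\]
By (ii), $\sup_tZ^2+\delta\int_0^\infty Z^2dt\lesssim\epsilon^2$. Integrating in time, letting $n\to\infty$, and using (ii) for the remaining norms proves (iii). \qed

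\section{Proof of Theorem \ref{T3}}\label{S4}

We first construct exact solutions from data with bounded frequency support. For $V=(v,h,a)$ and $V'=(v',h',a')$, let
\[
\mathcal Q(V,V')=\big(\PP(h\cdot\nabla h'-v\cdot\nabla v'),\ 0,\ h\cdot\nabla v'-v'\cdot\nabla h\big).
\]
For $p=1,2$, let $\|V\|_p$ be the $L^p$ norm of $\xi\mapsto|\widehat V(\xi)|_\xi$. Suppose that $\widehat U_0$ is supported in $\{k\le\ell\}$, and define
\begin{equation}\label{series}
U^{(1)}=S(t)U_0,\qquad U^{(n)}=\sum_{i+j=n}\int_0^tS(t-\tau)\mathcal Q(U^{(i)},U^{(j)})\,d\tau\quad(n\ge2).
\end{equation}
Then $U^{(n)}$ has frequencies in $\{k\le n\ell\}$, and
\begin{equation}\label{Q}
\|\mathcal Q(U^{(i)},U^{(j)})\|_p\lesssim n\ell\,\|U^{(i)}\|_1\|U^{(j)}\|_p,\qquad i+j=n .
\end{equation}
If $\sup_{[0,T]}\|U^{(n)}\|_2$ decays geometrically, then $\sum_nU^{(n)}$ converges in every Sobolev space to a smooth solution of \eqref{sys} on $[0,T]$. We will use the Catalan numbers, given by $\mathsf c_1=1$ and $\mathsf c_n=\sum_{i+j=n}\mathsf c_i\mathsf c_j$. They satisfy $\mathsf c_n\le4^{n-1}$.

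\subsection{A slowly diffusing perturbation}

\begin{Lem}\label{back}
Let $0\le\delta<1$, $0<\epsilon<\rho$ and $T\ge1$. There is a solution $\bar U\in C^\infty([0,T];H^\infty)$ with $\|\bar U(0)\|_{Y^s}=\epsilon/2$ and $|\bar u|+|\bar b|\le\frac12$, for which
\[
\Gamma:=\frac{(\alpha+\bar b_2)^2-(1+\bar u_2)^2}{2(1+\bar u_2)}\ge c\epsilon T^{-3/4}-\frac\delta2
\]
along the ray $x=(0,-t)$, $0\le t\le T$.
\end{Lem}

\begin{proof}
Let $\nu>0$ be small. The implied constants in this proof do not depend on $\nu$. Set
\[
\mathcal O=\big\{\nu T^{-1/2}\le|\xi_1|\le2\nu T^{-1/2},\ |\xi_2|\le\nu T^{-1}\big\}.
\]
Take $u_0=a_0=0$, and let $\hat b_0$ be the positive multiple of $(-\xi_2/\xi_1,1)1_{\mathcal O}$ for which $\|U_0\|_{Y^s}=\epsilon/2$. The field $b_0$ is real and divergence free. On $\mathcal O$ we have $\theta^2\ge\frac12$ and $k\le\ell:=3\nu T^{-1/2}$. The value $b_*$ of the second component of $b_0$ at the origin satisfies
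\[
b_*\sim\|U_0\|_1\sim\epsilon|\mathcal O|^{1/2}\sim\epsilon\nu T^{-3/4}.
\]

By \eqref{decay}, \eqref{Q} and $n\int_0^t\tau^{n-2}d\tau\le2t^{n-1}$, induction gives
\[
\|U^{(n)}(t)\|_p\le C\mathsf c_n(C'\ell tb_*)^{n-1}\|U_0\|_p .
\]
Since $\ell Tb_*\lesssim\nu^2$, the series converges on $[0,T]$ to a solution $\bar U$, and $\|\bar U-U^{(1)}\|_{L^\infty}\lesssim\nu^2b_*$.

Write $U^{(1)}=(v,h,a)$. By \eqref{decay}, $|\hat h|\lesssim|\hat b_0|$. Since $m\ge\mu/2$ on $\mathcal O$, system \eqref{ode} gives $|\hat v|\lesssim|\xi_2||\hat b_0|$, and then $|\hat a|\lesssim k^2|\hat b_0|$. Thus, for $t\le T$,
\[
\|\bar u\|_{L^\infty}+\|\bar b-b_0\|_{L^\infty}\lesssim\nu b_* .
\]
Because $|t\xi_2|\le\nu$ on $\mathcal O$, the second component of $b_0(0,-t)$ is at least $b_*\cos\nu$. For a sufficiently small fixed $\nu$, we conclude that along the ray
\[
\Gamma\ge-\tfrac\delta2+\alpha\bar b_2-C|\bar u_2|\ge-\tfrac\delta2+\tfrac\alpha2b_* .\qedhere
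\]
\end{proof}

\subsection{Proof of part (i)}
We send a short wave through the solution $\bar U$ of Lemma \ref{back}. For the Euler equations, the use of short waves to detect instability goes back to \cite{FV,LH}; see also \cite{Koch} for nonlinear instability in norms that control derivatives.

\textbf{Step I. The wave packet.} Let $\nabla^\perp=(-\p_2,\p_1)$. For perturbations $v=\nabla^\perp\phi$ and $h=\nabla^\perp\psi$, the equations linearized at $\bar U$ are
\begin{align}
(\p_{tt}-\Delta)\psi+(\p_t+\bar u\cdot\nabla)\psi-\bar B\cdot\nabla\phi&=0,\label{w1}\\
(\p_t+\bar u\cdot\nabla)\Delta\phi+\mu\p_1^2\phi-\bar B\cdot\nabla\Delta\psi+v\cdot\nabla\operatorname{curl}\bar u-h\cdot\nabla\operatorname{curl}\bar b&=0.\label{w2}
\end{align}
Insert
\[
\psi=Pe^{iN(x_2+t)},\qquad\phi=(Q+N^{-1}Q_1)e^{iN(x_2+t)} .
\]
The terms of order $N^3$ in \eqref{w2} and of order $N$ in \eqref{w1} vanish if
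\[
(1+\bar u_2)Q=\bar B_2P,\qquad2(\p_t-\p_2)P+(1+\bar u_2)P-\bar B_2Q=0 .
\]
We define $Q$ by the first relation. The second then becomes $(\p_t-\p_2)P=\Gamma P$. Choose $P(0)\in C_c^\infty$ of unit $L^2$ norm, supported so close to the origin that, by Lemma \ref{back},
\begin{equation}\label{PT}
\|P(T)\|_{L^2}\ge\tfrac12\exp\big(c\epsilon T^{1/4}-\tfrac12\delta T\big).
\end{equation}
The coefficient of $N^2$ in \eqref{w2} is $-i(1+\bar u_2)Q_1$ plus a linear differential expression in $P$ and $Q$. We choose $Q_1$ to make it vanish. All amplitudes are smooth, compactly supported in $x$, and independent of $N$. The errors left in \eqref{w1} and \eqref{w2} have amplitudes of order $1$ and $N$, respectively.

Let $s'=s$ if $\X=X^s$, and $s'=s+1$ if $\X=Y^s$. Define
\[
V^N=c'\epsilon N^{-s'-1}\re\nabla^\perp(\phi,\psi,\p_t\psi).
\]
Since $|Q|\lesssim|P|$, we can fix $c'>0$, independently of $\epsilon$ and $T$, so that $\|V^N(0)\|_\X\le\epsilon/2$ for large $N$.

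\textbf{Step II. Comparison with the exact solution.} In this step $N\to\infty$, and the constants in $O(\cdot)$ may depend on everything except $N$. The functions $\widetilde U=\bar U+V^N$ are bounded in $L^\infty(0,T;X^s)$. They solve \eqref{sys} with additional forces satisfying
\[
\|\tilde f\|_{H^1}+\|\tilde g\|_{L^2}=O(N^{-s'}).
\]
Indeed, Step I gives this bound in $L^2$ for the parts of $\operatorname{curl}\tilde f$ and $\tilde g$ that are linear in $V^N$. That part of $\tilde f$ is divergence free, and its frequencies $k\le1$ contribute $O(N^{-\infty})$ by nonstationary phase. The quadratic parts are $O(N^{2-2s'})$ in $H^1$, which suffices because $s'>2$.

Let $U^N$ be the solution with datum $\widetilde U(0)$, whose $\X$ norm is at most $\epsilon$. If $\|U^N\|_{X^s}$ reaches $\rho$ by time $T$ for some large $N$, then \eqref{growth} holds. Otherwise, Proposition \ref{local} shows that $U^N$ exists on $[0,T]$ and that
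\[
\|U^N(T)-\bar U(T)-V^N(T)\|_{X^1}=O(N^{-s'}).
\]
Since $\bar U$ and the amplitudes are smooth, this gives
\[
\|b^N(T)\|_{H^{s'}}\ge(N/2)^{s'-1}\|1_{\{k\ge N/2\}}b^N(T)\|_{H^1}\ge c\epsilon\|P(T)\|_{L^2}-O(N^{-1}).
\]
Now \eqref{growth} follows from \eqref{PT} for large $N$. \qed

\subsection{Proof of part (ii)}
We follow Grenier's scheme \cite{Gr}, in the convergent form of Grenier and Nguyen \cite{GN}; see also \cite{Bian}. Here $\alpha>1$ is fixed, and all constants may depend on it.

Let $\lambda_*$ be the supremum of the real parts of the roots of \eqref{char} over $\xi\ne0$. When $\xi_1=0$, the polynomial takes the value $(\alpha^2-1)k^2>0$ at $\lambda=-1$, so it has a real root below $-1$. The roots sum to $-1$, and hence $\lambda_*>0$.

The form $|V|_\xi^2+2\re(iyh\bar v)+2\alpha^2|v|^2$ is equivalent to $|V|_\xi^2$. Its derivative along free solutions of \eqref{ode} is $O(|V|_\xi^2)$. Thus the symbols of $S(t)$, $0\le t\le1$, are uniformly bounded in the norms $|\cdot|_\xi$, and $\lambda_*<\infty$. In a suitable orthonormal basis, the symbol of $S(1)$ is a triangular $3\times3$ matrix with bounded entries, whose diagonal entries have modulus at most $e^{\lambda_*}$. Taking powers, we get
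\[
\|S(t)V\|_p\lesssim(1+t)^2e^{\lambda_*t}\|V\|_p\lesssim e^{5\lambda_*t/4}\|V\|_p .
\]

Choose a ball $\mathcal O$, disjoint from $-\mathcal O$, on which some root has real part at least $3\lambda_*/4$. On $\mathcal O$, let $\widehat U_*$ be a measurable choice of corresponding unit eigenvector, with each entry multiplied by $\xi^\perp/k$. Extend it to $-\mathcal O$ by complex conjugation and by zero elsewhere.

Use \eqref{series} with $U_0=\epsilon U_*$, and put $\Theta(t)=\|U^{(1)}(t)\|_2$. Then $\|U^{(1)}\|_1\lesssim\Theta$, and
\[
\Theta(\tau)\le e^{-3\lambda_*(t-\tau)/4}\Theta(t)\qquad(\tau\le t).
\]
For $n\ge2$ we have $n\int_0^\infty e^{(5-3n)\lambda_*\tau/4}d\tau\le8/\lambda_*$. Hence \eqref{Q} and induction give
\[
\|U^{(n)}(t)\|_1+\|U^{(n)}(t)\|_2\le\mathsf c_nC^{n-1}\big(C'\Theta(t)\big)^n .
\]
So the series defines a smooth solution, of $X^s$ norm at most $\rho$, as long as $\Theta\le\Theta_0$ for a small constant $\Theta_0$.

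On the chosen eigenvectors $a=\lambda h$ with $\lambda$ bounded. The first two entries of $U^{(1)}$ therefore have $L^2$ norm comparable to $\Theta$, and
\[
\|(u,b)(t)\|_{L^2}\ge c\Theta(t)-C\Theta(t)^2 .
\]
Since $\Theta(t)\ge c\epsilon e^{3\lambda_*t/4}$, the value $\Theta_0$ is reached at a time $t_*\le C|\log\epsilon|$. Taking $\Theta_0$ small enough completes the proof. \qed

\end{document}
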